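\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\def\ex{\mathbb{E}}
\def\pr{\mathbb{P}}
\def\be{\beta}
\def\la{\lambda}
\def\La{\Lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Durfee squares and graphical partitions]{The Durfee square of a random Young diagram and the scarcity of graphical partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integer partition, Durfee square, graphical partition, dominance order, Harris inequality, convergence rate}
\subjclass[2020]{05A16, 05A17, 05C07, 60C05}

\begin{abstract}
A partition of $n$ is graphical if its parts are the vertex degrees of a simple graph. Pittel proved that, for large $n$, a uniformly random partition is graphical with probability at most $e^{-0.11\log n/\log\log n}$, and that the same bound holds for the probability that one random partition dominates another. Building on his limit theorem for the extreme rows and columns, Melczer, Michelen and Mukherjee obtained polynomial decay. We give a short proof that both probabilities are $O(n^{-1/2000})$, which implies Pittel's bound. The proof uses no limit theorem for random partitions and no Gaussian approximation. It rests on an exact conditional independence in the Durfee dissection, Harris's inequality, and the order of magnitude of the partition function.
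\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Omega_n$ be the set of partitions of $n$, written as sequences $\la=(\la_1\ge\la_2\ge\cdots)$ of nonnegative integers with sum $n$. Transposing the Young diagram of $\la$ gives the conjugate partition $\la'$, with $\la'_i=|\{l:\la_l\ge i\}|$. The diagrams of $\la$ and $\la'$ have the same Durfee square, whose side is $D(\la)=\max\{l:\la_l\ge l\}\le\sqrt n$.

For $\la,\mu\in\Omega_n$, we say that $\mu$ dominates $\la$, and write $\la\preceq\mu$, when
\[
\sum_{l\le i}\la_l\le\sum_{l\le i}\mu_l\quad\text{for every } i\ge1 .
\]
A partition is {\it graphical\/} when its positive parts are the vertex degrees of a simple graph. Erd\H os and Gallai \cite{ErdGal} characterized these partitions by inequalities of a similar kind. We will need only the easy necessary condition $\la\preceq\la'$.

Let $\La$ and $\Delta$ be independent and uniform on $\Omega_n$, and set
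\[
P(n)=\pr(\La\text{ is graphical}),\qquad Q(n)=\pr(\La\preceq\Delta).
\]
Macdonald asked in 1979 whether $Q(n)\to0$ \cite[Ch.~I, \S1, Example 18]{Mac}, and three years later Wilf conjectured that $P(n)\to0$. Erd\H os and Richmond \cite{ErdRich} bounded $P(n)$ from below by a constant times $n^{-1/2}$ for even $n$, and Rousseau and Ali \cite{RouAli} showed that $\limsup P(n)\le1/4$. Pittel \cite{Pit99} settled both questions, using Fristedt's description \cite{Fri} of the largest parts and Kolmogorov's zero-one law. His later paper \cite{Pit18} has as its main result the rate
\begin{equation}\label{pittel}
\max\{P(n),Q(n)\}\le\exp\left(-\frac{0.11\log n}{\log\log n}\right)\quad\text{for all large }n,
\end{equation}
along with the same bound for $\pr(\La\preceq\La')$.

The proof in \cite{Pit18} has two stages. A saddle-point analysis first approximates, in total variation, the joint law of the first $n^{1/4-\varepsilon}$ rows and columns by that of functions of two independent random walks. A multiscale argument then bounds the probability that these walks obey all the required inequalities. Melczer, Michelen and Mukherjee \cite{MMM} improved \eqref{pittel} to $O(n^{-0.00329})$. They keep the first stage, and in the second they use the Koml\'os--Major--Tusn\'ady coupling and a Gaussian lower-tail theorem of Li and Shao \cite{LiShao}.

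In this paper we dispense with both stages, and prove directly that
\begin{equation}\label{main}
P(n)\le\pr(\La\preceq\La')=O\bigl(n^{-0.0007}\bigr),\qquad Q(n)=O\bigl(n^{-0.0005}\bigr).
\end{equation}
Since $0.11/\log\log n\to0$, this implies \eqref{pittel} and its companion for $\pr(\La\preceq\La')$. Our exponents are smaller than the one in \cite{MMM}; the contribution is the simpler proof. The total variation theorem of \cite{Pit18} is neither used nor reproved.

Here is the idea. Cut the diagram outside the Durfee square into rows on one side and columns on the other. Given the total number of pieces of each length, the ways they split into rows and columns are {\it exactly\/} independent and uniform. The inequalities we must study are monotone in these splits. By Harris's inequality, imposing them raises the mean of one linear statistic $Z$ from zero to order $\sqrt n\log n$. A generating function shows that $Z$ has the exponential moments one expects from a variance of order $n\log n$, so such a shift costs a power of $n$.

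We quote two classical results. Write $p_n=|\Omega_n|$, $p_0=1$, and $c=\pi/\sqrt6$. The Hardy--Ramanujan formula \cite{HarRam} gives
\begin{equation}\label{HR}
p_n=\Theta\left(\frac{e^{2c\sqrt n}}{n+1}\right),\qquad n\ge0 .
\end{equation}
Harris's inequality \cite{Har}, \cite{EPW} states that if $X$ is a finite tuple of independent real random variables, and $g,h$ are bounded and nondecreasing in each coordinate, then
\begin{equation}\label{harris}
\ex[g(X)h(X)]\ge\ex[g(X)]\,\ex[h(X)].
\end{equation}

Several ideas come from earlier work. Weighted sums of independent symmetric variables appear, as approximations, in \cite{Pit18} and \cite{MMM}. The Durfee dissection is classical, see Andrews \cite[Ch.~2]{And}, and Lemma \ref{counts}(b) is a crude tail form of the Erd\H os--Lehner theorem \cite{ErdLeh}. Showing that positivity forces a linear statistic to be large is a familiar strategy in the study of entropic repulsion, see Bolthausen, Deuschel and Zeitouni \cite{BDZ}. Bounding the probability of an event through the conditional mean of a linear form is the principle of the level-one inequality, cf.\ Talagrand \cite{Tal}.

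Throughout, the constants in $O(\cdot)$ are absolute, and
\[
\xi=c\,n^{-1/2},\qquad\rho=e^{-\xi}.
\]

\section{Durfee coordinates of the random diagram}

For $\la\in\Omega_n$ with $D=D(\la)$, define
\[
x_j=|\{l>D:\la_l=j\}|,\qquad y_j=|\{l>D:\la'_l=j\}|,\qquad j\ge1 .
\]
Both numbers vanish for $j>D$. A diagram consists of its Durfee square and two arbitrary partitions with parts at most $D$, attached to two sides of the square. So $\la\mapsto(D;x_1,y_1,\dots,x_D,y_D)$ is a bijection from $\Omega_n$ onto the set of nonnegative integer solutions of
\begin{equation}\label{area}
D^2+\sum_{j\le D}j(x_j+y_j)=n,
\end{equation}
and
\begin{equation}\label{parts}
\la'_l=D+\sum_{j\ge l}x_j,\qquad\la_l=D+\sum_{j\ge l}y_j,\qquad l\le D.
\end{equation}
In particular,
\begin{equation}\label{euler}
p(q):=\sum_{m\ge0}p_mq^m=\prod_{j\ge1}\frac1{1-q^j}=\sum_{D\ge0}q^{D^2}\prod_{j\le D}\frac1{(1-q^j)^2}.
\end{equation}

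We measure the asymmetry of $\la$ by the bounded sequence $F(\la)=(F_i(\la))_{i\ge1}$, where
\begin{equation}\label{F}
F_i(\la):=\sum_{l\le\min(i,D)}(\la'_l-\la_l)=\sum_{j\le D}\min(i,j)\,(x_j-y_j);
\end{equation}
the second equality follows from \eqref{parts}. Inequalities between sequences are understood termwise. Both of our problems reduce to statements about $F$.

\begin{lemma}\label{reduce} Let $\la,\mu\in\Omega_n$.

{\rm(a)} If $\la$ is graphical, then $\la\preceq\la'$. If $\la\preceq\la'$, then $F(\la)\ge0$.

{\rm(b)} If $\la\preceq\mu$, then $F(\la)\ge F(\mu)$.
\end{lemma}

\begin{proof}
(a) A vertex of degree $\la_l$ has at most $\min(i,\la_l)$ neighbors among the vertices with index at most $i$. Hence $\sum_{l\le i}\la_l\le\sum_l\min(i,\la_l)=\sum_{l\le i}\la'_l$. The second claim is immediate from \eqref{F}.

(b) Since $\la_l-l\ge0$ exactly when $l\le D(\la)$, we have
\[
H_i(\la):=\sum_{l\le\min(i,D(\la))}(\la_l-l)=\max_{0\le k\le i}\,\sum_{l\le k}(\la_l-l).
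\]
So $H_i$ is nondecreasing in the dominance order. Conjugation reverses this order, because $n-\sum_{l\le i}\la'_l=\max_{k\ge0}\sum_{l\le k}(\la_l-i)$. Therefore $F_i(\la)=H_i(\la')-H_i(\la)$ is nonincreasing.
\end{proof}

Next we record two consequences of \eqref{HR}.

\begin{lemma}\label{counts}
{\rm(a)} Uniformly for $0\le m\le n$, we have $p_{n-m}=O(\rho^mp_n)$.

{\rm(b)} $\pr(\xi\La_1\le0.45\log n)=O(n^{-1})$, and the same holds for $\La'_1$.
\end{lemma}

\begin{proof}
(a) By \eqref{HR} and the inequality $\sqrt{1-u}\le1-u/2-u^2/8$ for $0\le u\le1$,
\[
\frac{p_{n-m}}{\rho^mp_n}=O\left(\frac{n}{n-m+1}\exp\Bigl(-\frac{c\,m^2}{4n^{3/2}}\Bigr)\right).
\]
The expression inside $O(\cdot)$ is at most $2$ for $m\le n/2$, and at most $ne^{-c\sqrt n/16}$ for $m>n/2$.

(b) We have
\[
\log p(\rho)=\sum_{k\ge1}\frac1{k(e^{k\xi}-1)}\le\frac{\pi^2}{6\xi}=c\sqrt n,
\]
so $\rho^{-n}p(\rho)\le e^{2c\sqrt n}=O(np_n)$. Let $M=0.45\,\xi^{-1}\log n$. The number of $\la\in\Omega_n$ with $\la_1\le M$ is at most
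\[
\rho^{-n}\prod_{j\le M}\frac1{1-\rho^j}=\rho^{-n}p(\rho)\prod_{j>M}(1-\rho^j)\le O(np_n)\exp\Bigl(-\sum_{j>M}\rho^j\Bigr).
\]
As $\sum_{j>M}\rho^j\ge\rho^{M+1}/\xi=\rho\,n^{0.05}/c$, the claim for $\La_1$ follows. Finally, $\La'$ has the same distribution as $\La$.
\end{proof}

For a bounded real sequence $f=(f_i)_{i\ge1}$, put $L(f)=\sum_{i\ge1}i^{-3/2}f_i$. Our linear statistic is
\[
Z(\la):=L(F(\la))=\sum_{j\le D}b_j(x_j-y_j),
\]
where, by \eqref{F},
\[
0<b_j=\sum_{i\le j}i^{-1/2}+j\sum_{i>j}i^{-3/2}\le4\sqrt j .
\]

\begin{lemma}\label{mgf}
Uniformly for $|t|\le1/8$, we have $\ex\bigl[e^{t\xi Z(\La)}\bigr]=O\bigl(n^{8t^2}\bigr)$.
\end{lemma}

\begin{proof}
Put $\be_j=t\xi b_j$. By \eqref{area},
\[
p_n\,\ex\bigl[e^{t\xi Z(\La)}\bigr]=[q^n]\sum_{D\le\sqrt n}q^{D^2}\prod_{j\le D}\frac1{(1-e^{\be_j}q^j)(1-e^{-\be_j}q^j)}.
\]
The $j$-th denominator equals $(1-q^j)^2(1-u_j(q))$, where
\[
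u_j(q)=4\sinh^2(\be_j/2)\,\frac{q^j}{(1-q^j)^2}.
\]
Each series $(1-u_j(q))^{-1}$ has nonnegative coefficients and constant term $1$. Hence the product of these series over $j\le D$ is coefficientwise at most
\[
R(q):=\prod_{j\le\sqrt n}\frac1{1-u_j(q)}=\sum_{m\ge0}r_mq^m .
\]
Now \eqref{euler} and Lemma \ref{counts}(a) give
\[
\ex\bigl[e^{t\xi Z(\La)}\bigr]\le\frac{[q^n]\,p(q)R(q)}{p_n}=\sum_{m\le n}r_m\frac{p_{n-m}}{p_n}=O(R(\rho)).
\]
Since $|\be_j|\le4|t|\xi\sqrt j\le j\xi$ and $(\sinh v)/v$ increases for $v>0$,
\[
u_j(\rho)=\frac{\sinh^2(\be_j/2)}{\sinh^2(j\xi/2)}\le\frac{\be_j^2}{j^2\xi^2}\le\frac{16t^2}{j}\le\frac14 .
\]
So the series $R(\rho)$ converges, and
\[
\log R(\rho)\le\sum_{j\le\sqrt n}\left(\frac{16t^2}{j}+O(j^{-2})\right)\le8t^2\log n+O(1).\qedhere
\]
\end{proof}

\section{Graphical partitions}

By Lemma \ref{reduce}(a), it is enough to bound $\pr(F(\La)\ge0)$. With the next section in mind, we fix an arbitrary bounded real sequence $f$ and consider the event
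\[
A=\{F(\La)\ge f\}.
\]
In this section $D$, $x_j$, $y_j$, $F_i$ and $Z$ are evaluated at $\La$.

\medskip
{\bf(1)} Condition on $D$ and on all the sums $s_j=x_j+y_j$, and write $\pr_*$, $\ex_*$ for the conditional probability and expectation. The constraint \eqref{area} involves only the quantities we have fixed. So under $\pr_*$ the variables $x_1,\dots,x_D$ are independent, with $x_j$ uniform on $\{0,\dots,s_j\}$. Equivalently, the differences $z_j=x_j-y_j$ are independent, with $z_j$ uniform on $\{-s_j,-s_j+2,\dots,s_j\}$. In particular each $F_i=\sum_j\min(i,j)z_j$ is symmetric about $0$. By \eqref{parts},
\begin{equation}\label{S}
S:=\sum_js_j=\La_1+\La'_1-2D .
\end{equation}

\medskip
{\bf(2)} We bound $\ex_*|F_i|$ from below by the usual fourth-moment proof of Khintchine's inequality. We have
\[
\ex_*[z_j^2]=\frac{s_j(s_j+2)}3\ge\frac{s_j^2}3,\qquad
\ex_*[z_j^4]\le s_j^2\,\ex_*[z_j^2]\le3\bigl(\ex_*[z_j^2]\bigr)^2 .
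\]
Expanding the fourth power gives $\ex_*[F_i^4]\le3(\ex_*[F_i^2])^2$, while H\"older's inequality gives $(\ex_*[F_i^2])^3\le(\ex_*|F_i|)^2\,\ex_*[F_i^4]$. Consequently
\[
\bigl(\ex_*|F_i|\bigr)^2\ge\frac13\,\ex_*[F_i^2]\ge\frac19\sum_{j\le i}j^2s_j^2\ge\frac1{9i}\Bigl(\sum_{j\le i}js_j\Bigr)^2,
\]
the last step by Cauchy--Schwarz. Since $\sum_{i\ge j}i^{-2}\ge1/j$, it follows that
\begin{equation}\label{khin}
\sum_{i\ge1}i^{-3/2}\,\ex_*|F_i|\ge\frac13\sum_jjs_j\sum_{i\ge j}i^{-2}\ge\frac S3 .
\end{equation}

\medskip
{\bf(3)} Suppose that $\pr_*(A)>0$. On $A$ we have $F_i=\max(F_i,f_i)$. Both $\max(F_i,f_i)$ and the indicator of $A$ are nondecreasing functions of $(z_1,\dots,z_D)$. So, by \eqref{harris} and $\ex_*[F_i]=0$,
\[
\ex_*[F_i\mid A]\ge\ex_*[\max(F_i,f_i)]=\frac{f_i+\ex_*|F_i-f_i|}2\ge\frac{f_i+\ex_*|F_i|}2 .
\]
The last step uses symmetry: $2\,\ex_*|F_i-f_i|=\ex_*|F_i-f_i|+\ex_*|F_i+f_i|\ge2\,\ex_*|F_i|$. Summing with the weights $i^{-3/2}$ and using \eqref{khin}, we obtain
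\[
\ex_*[Z\mid A]\ge\frac S6+\frac{L(f)}2 .
\]
For $\theta>0$, Jensen's inequality gives
\[
\ex_*\bigl[e^{\theta Z}\bigr]\ge\pr_*(A)\,\ex_*\bigl[e^{\theta Z}\mid A\bigr]\ge\pr_*(A)\exp\bigl(\theta\,\ex_*[Z\mid A]\bigr).
\]
Therefore
\begin{equation}\label{cond}
\pr_*(A)\le e^{-\theta S/6-\theta L(f)/2}\,\ex_*\bigl[e^{\theta Z}\bigr],
\end{equation}
and this is trivially true when $\pr_*(A)=0$ as well.

\medskip
{\bf(4)} Take $\theta=0.01\,\xi$. The event $G=\{\xi S\ge0.9\log n-2c\}$ is determined by the conditioning variables. By \eqref{S}, Lemma \ref{counts}(b) and $\xi D\le c$, it has probability $1-O(n^{-1})$. On $G$ we have $e^{-\theta S/6}=O(n^{-0.0015})$, and Lemma \ref{mgf} gives $\ex[e^{\theta Z}]=O(n^{0.0008})$. Integrating \eqref{cond} over $G$, we conclude that, uniformly over all bounded sequences $f$,
\begin{equation}\label{barrier}
\pr\bigl(F(\La)\ge f\bigr)\le O(n^{-1})+O\bigl(n^{-0.0007}\bigr)\,e^{-0.005\,\xi L(f)} .
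\end{equation}
The case $f=0$, together with Lemma \ref{reduce}(a), proves the first half of \eqref{main}.

\begin{theorem}\label{wilf}
We have
\[
P(n)\le\pr(\La\preceq\La')=O\bigl(n^{-0.0007}\bigr).
\]
In particular, both probabilities are at most $\exp(-0.11\log n/\log\log n)$ for all large $n$.
\end{theorem}

\section{Comparable pairs of partitions}

By Lemma \ref{reduce}(b), $\La\preceq\Delta$ implies $F(\La)\ge F(\Delta)$. Since $\La$ and $\Delta$ are independent, we may condition on $\Delta$ and apply \eqref{barrier} with $f=F(\Delta)$, for which $L(f)=Z(\Delta)$. Averaging over $\Delta$ gives
\[
Q(n)\le O(n^{-1})+O\bigl(n^{-0.0007}\bigr)\,\ex\bigl[e^{-0.005\,\xi Z(\Delta)}\bigr].
\]
By Lemma \ref{mgf} with $t=-0.005$, the expectation is $O(n^{0.0002})$. This proves the second half of \eqref{main}.

\begin{theorem}\label{macdonald}
We have
\[
Q(n)=O\bigl(n^{-0.0005}\bigr).
\]
In particular, $2Q(n)\le\exp(-0.11\log n/\log\log n)$ for all large $n$. So the latter bound holds both for $Q(n)$ and for the probability that $\La$ and $\Delta$ are comparable.
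\end{theorem}

\end{document}
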